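\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\LO}{\mathscr{L}}
\newcommand{\Hs}{\dot H_A^\sigma}
\newcommand{\rd}{\mathop{}\!\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
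\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Regularity of fractional parabolic stochastic evolution equations]{A short proof of the regularity theorem for fractional parabolic stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the regularity theorem of Kirchner and Willems for the equation
$(\partial_t+A)^\gamma X(t)=\dot W^Q(t)$, $t\in[0,T]$,
where $-A$ generates a bounded analytic semigroup on a Hilbert space.
By a rotation of the path of integration, the Fourier transform of the damped solution kernel is shown to be dominated by the Laplace transform of its norm.
Mean-square differentiability of any order and H\"older continuity both follow from this one inequality, without differentiating the kernel.

The argument covers every case of the original theorem, does not use one of its hypotheses, and leads to conditions which are also necessary.
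\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation and background}

Following Whittle~\cite{Whittle} and Lindgren, Rue and Lindstr\"om~\cite{LRL}, many Gaussian models in spatial statistics are specified by stochastic partial differential equations whose exponents prescribe the smoothness of the field. A space--time model of this kind is
\begin{equation}\label{eq:spde}
(\partial_t+A)^\gamma X(t)=\dot W^Q(t),\quad t\in[0,T],\qquad X(0)=0,
\end{equation}
where $\gamma\in(0,\infty)$, the operator $-A$ generates a semigroup $(S(t))_{t\ge0}$ on a Hilbert space, and the noise is white in time with spatial covariance~$Q$. The smoothness of this model has been studied in two settings.
\begin{enumerate}[label=\arabic*.,leftmargin=1cm]
\item The stationary version on $\R\times\R^2$, with $A$ and $Q$ powers of $\kappa^2-\Delta$, has an explicit spectral density. Bakka, Krainski, Bolin, Rue and Lindgren \cite[Proposition~3.2]{Bakka} obtain the temporal smoothness from its decay.
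\item Kirchner and Willems~\cite{KW} treat~\eqref{eq:spde} itself, for bounded analytic semigroups. Here $A$ need not be self-adjoint or commute with~$Q$. Their main result \cite[Theorem~3.12]{KW} gives conditions under which the solution has $n$ continuous, or H\"older continuous, derivatives in $p$th mean, with values in the domain of a fractional power of~$A$.
\end{enumerate}

The proof in~\cite{KW} takes place in the time domain. The kernel $t^{\gamma-1}S(t)Q^{1/2}$ is differentiated repeatedly, and the resulting terms are shown to vanish at the origin and to lie in a Sobolev space of Hilbert--Schmidt-valued functions. The stochastic integral is then differentiated inductively, and its increments are estimated term by term. This takes nine auxiliary results (numbered 3.18--3.21, A.4 and A.6--A.9 there). The theorem is applied to numerical approximation in~\cite{Furset}, and mean-square derivatives reappear in the study of Markov properties in~\cite{KWMarkov}. We know of no other proof of it.

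\subsection{Contributions}

We show that the spectral method works in the general setting, although the solution is not stationary and no spectral decomposition of $A$ is available. For the damped kernel $k(t)=t^{\gamma-1}e^{-t}S(t)Q^{1/2}$, Cauchy's theorem gives
\begin{equation}\label{eq:key-intro}
\|\widehat k(\xi)\|\le C\int_0^\infty e^{-c|\xi|t}\,\|k(t)\|\rd t .
\end{equation}
Thus the size of $k$ near $t=0$ controls the decay of $\widehat k$. Up to a factor $e^t$, the solution at time $t$ is the image of $\xi\mapsto e^{it\xi}\,\widehat k(\xi)$ under a fixed bounded linear map, so this decay is all that has to be known. The two assertions of the theorem follow by inserting an $L^2$ bound and a pointwise bound into~\eqref{eq:key-intro}. No derivatives or boundary values of the kernel occur, and there is no induction over stochastic integrals. The proof is contained in Subsection~\ref{subsec:proof} and uses no result from~\cite{KW}.

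The tools are classical. Reading smoothness from spectral decay is standard for stationary processes~\cite{CL}, and its use in~\cite{Bakka} is the closest precedent for our approach. De Simon~\cite{deSimon} applied Plancherel's theorem in time to analytic semigroups. Transform methods for stochastic convolutions appear in~\cite{OV} for $\gamma=1$, together with an exponential damping, and in~\cite{BGK} for Volterra equations. The rotation of the path is familiar from resolvent estimates for analytic semigroups \cite[Section~II.4]{EN}, and the scaling argument in Step~2 below is the usual one for inequalities of Hardy type \cite[Chapter~IX]{HLP}. Our contribution is to observe that these tools reduce the whole theorem to~\eqref{eq:key-intro}.

\subsection{Outline}

Section~\ref{sec:prelims} fixes the setting and lists the textbook facts on which we rely. The theorem is stated and proved in Section~\ref{sec:regularity}. The remaining parts are not needed for that proof: Section~\ref{sec:necessity} establishes a converse, and Appendix~\ref{app:weak} verifies that the conclusions apply equally to weak solutions.

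\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Fix $T\in(0,\infty)$ and a real separable Hilbert space $H$. The symbols $\LO$ and $\LO_2$ stand for spaces of bounded and of Hilbert--Schmidt operators. A subscript $\C$ indicates the complexification of a space; complexified operators and norms keep their names. We set $\Sigma_\omega:=\{z\in\C\setminus\{0\}:|\arg z|<\omega\}$. Constants implied by $\lesssim$ may depend on the data of the problem, but not on the variables $t$, $h$ and~$\xi$.

For a Banach space $F$ and $n\in\N_0$, the space $C^{n,0}([0,T];F)$ consists of the $n$ times continuously differentiable functions. For $\tau\in(0,1)$, its subspace $C^{n,\tau}([0,T];F)$ contains those whose $n$th derivative is $\tau$-H\"older continuous.

The Fourier transform is $\widehat f(\xi):=\int_\R e^{-i\xi t}f(t)\rd t$, with inverse $f\mapsto\check f$. If $F$ is a complex Hilbert space, then by Plancherel's theorem it is a constant multiple of a unitary operator on $L^2(\R;F)$ \cite[Section~1.8]{ABHN}.

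\subsection{Semigroups and fractional powers}\label{subsec:semigroups}

\begin{assumption}\label{ass:A}
The operator $Q\in\LO(H)$ is self-adjoint and non-negative, $\sigma\in[0,\infty)$, and the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item The operator $-A$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$ on $H$ which, for some $\omega\in(0,\frac\pi2)$, extends to a bounded holomorphic map $\Sigma_\omega\to\LO(H_\C)$.
\item If $\sigma>0$, then $A$ has a bounded inverse.
\end{enumerate}
\end{assumption}

The semigroup law then holds on $\Sigma_\omega$, and there are constants $M\ge1$ and $C_\beta$, $\beta\ge0$, such that
\begin{equation}\label{eq:analytic}
\|S(z)\|\le M\quad(z\in\Sigma_\omega),\qquad
\|A^\beta S(t)\|\le C_\beta\, t^{-\beta}\quad(t>0),
\end{equation}
see \cite[Proposition~3.4.3]{Haase}. Let $\Hs:=\mathsf D(A^{\sigma/2})$, normed by $\|A^{\sigma/2}\cdot\|_H$. Fractional powers of $A$ commute with the semigroup and with each other. Hence the holomorphy of $S$ and the bounds~\eqref{eq:analytic} hold in the operator norm of $\Hs$ as well as in that of~$H$. We abbreviate
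\[
E:=\LO_2(H;\Hs)\hookrightarrow\LO_2(H),\qquad
m(t):=\|S(t)Q^{1/2}\|_E\in[0,\infty],\quad t>0 .
\]
The factorization $S(t+z)Q^{1/2}=S(z)\,S(t)Q^{1/2}$ shows that
\begin{equation}\label{eq:monotone}
\|S(t+z)Q^{1/2}\|_E\le M\,m(t)\qquad\forall t>0,\ z\in\Sigma_\omega .
\end{equation}
It also shows that $z\mapsto S(z)Q^{1/2}$ is holomorphic from $\Sigma_\omega$ to $E_\C$, provided that $m(t)<\infty$ for arbitrarily small~$t$.

For $\beta\ge0$, the statement $A^{-\beta}Q^{1/2}\in E$ means that $Q^{1/2}=A^\beta R$ for some $R\in E$. This reading also covers a non-invertible $A$ in the case $\sigma=0$.

\subsection{Stochastic convolutions}

Let $W$ be a cylindrical Wiener process on $H$ with respect to a normal filtration on a complete probability space $(\Omega,\mathcal F,\bbP)$, and let $W^Q=Q^{1/2}W$. For deterministic $f\in L^2(0,T;E)$ and $p\in[1,\infty)$, the Burkholder--Davis--Gundy inequality \cite[Theorem~6.1.2]{LR} gives
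\begin{equation}\label{eq:BDG}
\biggl\|\int_0^T f(s)\rd W(s)\biggr\|_{L^p(\Omega;\Hs)}\le c_p\,\|f\|_{L^2(0,T;E)} .
\end{equation}
For $p=2$ this is an equality with $c_2=1$ (It\^o's isometry).

\begin{definition}[{\cite[Definition~3.7]{KW}}]\label{def:mild}
Let $\gamma\in(0,\infty)$. A \emph{mild solution} $Z_\gamma$ of~\eqref{eq:spde} is a predictable $H$-valued modification of the process
\[
\widetilde Z_\gamma(t):=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}S(t-s)Q^{1/2}\rd W(s),\qquad t\in[0,T].
\]
\end{definition}

An adapted process which is continuous in probability has a predictable modification; see \cite[Chapter~3]{DPZ} or \cite[Proposition~3.21]{PZ}. A mild solution therefore exists whenever $\widetilde Z_\gamma$ is well defined and mean-square continuous.

\section{Spatiotemporal regularity of solutions}\label{sec:regularity}

\subsection{Main results}

\begin{theorem}\label{thm:main}
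Let Assumption~\textup{\ref{ass:A}} hold, and let $\gamma\in(0,\infty)$ and $n\in\N_0$ satisfy
\begin{equation}\label{eq:cond-n}
\int_0^T\bigl\|t^{\gamma-1-n}S(t)Q^{1/2}\bigr\|_{\LO_2(H;\Hs)}^2\rd t<\infty .
\end{equation}
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=1cm]
\item\label{it:a} A mild solution exists, and $Z_\gamma\in C^{n,0}([0,T];L^p(\Omega;\Hs))$ for all $p\in[1,\infty)$.
\item\label{it:b} If, in addition, $\tau\in(0,1)$ and
\begin{equation}\label{eq:cond-tau}
\sup_{0<t\le T}\,t^{\gamma-n-\tau-\frac12}\,\bigl\|S(t)Q^{1/2}\bigr\|_{\LO_2(H;\Hs)}<\infty,
\end{equation}
then $Z_\gamma\in C^{n,\tau}([0,T];L^p(\Omega;\Hs))$ for all $p\in[1,\infty)$.
\item\label{it:c} Condition~\eqref{eq:cond-tau} is satisfied whenever $\gamma\ge n+\tau+\frac12$ and
\[
A^{n+\tau+\frac12-\gamma}Q^{1/2}\in\LO_2(H;\Hs).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~3.12 of~\cite{KW} consists of part~\ref{it:a} and the combination of parts~\ref{it:b} and~\ref{it:c}. It is stated there under the further hypothesis that $Q^{1/2}\in\LO(H;\dot H_A^r)$ for some $r\in[0,\sigma]$ with $\gamma>n+\frac{\sigma-r}2$. That hypothesis serves to make derivatives of the kernel vanish at the origin, and we do not need it. The theorem in~\cite{KW} also speaks of weak solutions; these are the same processes, by Lemma~\ref{lem:weak}.
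\end{remark}

Pathwise regularity follows in the usual way. The case $n=0$ of the next statement contains \cite[Corollary~3.13]{KW}, and is derived as it is there.

\begin{corollary}\label{cor:paths}
In the situation of Theorem~\textup{\ref{thm:main}\ref{it:b}}, let $p\in[1,\infty)$ and $\tau'\in[0,\tau)$. Then $Z_\gamma$ has a modification in $L^p(\Omega;C^{n,\tau'}([0,T];\Hs))$.
\end{corollary}

\begin{proof}
Choose $q\ge p$ with $\tau'<\tau-\frac1q$. Since $Z_\gamma^{(n)}\in C^{0,\tau}([0,T];L^q(\Omega;\Hs))$, the Kolmogorov--Chentsov theorem \cite[Theorem~I.2.1]{RY} provides a modification of $Z_\gamma^{(n)}$ in $L^q(\Omega;C^{0,\tau'}([0,T];\Hs))$. Integrate its paths $n$ times, with initial values $Z_\gamma^{(j)}(0)$, $j<n$. The result is a modification of $Z_\gamma$, because at each integration the Riemann sums converge both pathwise and in $L^q(\Omega;\Hs)$.
\end{proof}

\subsection{The proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 3.1}}\label{subsec:proof}

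Assume~\eqref{eq:cond-n}, and define $k\colon\R\to E$ by
\[
k(t):=t^{\gamma-1}e^{-t}S(t)Q^{1/2}\quad(t>0),\qquad k(t):=0\quad(t\le0).
\]
By~\eqref{eq:monotone}, the function $m$ is bounded on $[T,\infty)$, so that $k$ decays exponentially. Together with~\eqref{eq:cond-n}, this gives $k\in L^1(\R;E)\cap L^2(\R;E)$ and
\begin{equation}\label{eq:g}
g\in L^2(0,\infty),\qquad\text{where}\quad g(t):=t^{-n}\|k(t)\|_E .
\end{equation}

\begin{lemma}\label{lem:key}
There is a constant $c>0$ such that
\[
\|\widehat k(\xi)\|_E\lesssim\int_0^\infty e^{-c|\xi|t}\,\|k(t)\|_E\rd t\qquad\forall\xi\in\R\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Put $c:=\tan\frac\omega2$ and $w:=2-ic\sgn\xi$. Then
\[
w\in\Sigma_\omega,\qquad w-1\in\Sigma_\omega,\qquad \Re[(1+i\xi)w]=2+c|\xi| .
\]
The function $z\mapsto z^{\gamma-1}e^{-(1+i\xi)z}S(z)Q^{1/2}$ is holomorphic from $\Sigma_\omega$ to $\LO(H_\C)$. Between the rays $(0,\infty)$ and $w\,(0,\infty)$ we have $\Re(i\xi z)\ge0$, so there its norm is $O(|z|^{\gamma-1}e^{-|z|\cos\omega})$. As $\gamma>0$, its integrals over circular arcs between the rays tend to zero as the radius tends to $0$ or to~$\infty$. Cauchy's theorem thus yields
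\[
\widehat k(\xi)=w^\gamma\int_0^\infty t^{\gamma-1}e^{-(1+i\xi)wt}S(wt)Q^{1/2}\rd t .
\]
By~\eqref{eq:monotone} with $z=(w-1)t$, we have $\|S(wt)Q^{1/2}\|_E\le M\,m(t)$. The integrand therefore has $E$-norm at most $Me^{-c|\xi|t}\|k(t)\|_E$. Hence the integral also converges in $E_\C$, and the claim holds with the constant $M(4+c^2)^{\gamma/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Reduction to a deterministic curve.}
By Plancherel's theorem and~\eqref{eq:BDG},
\[
\cJ f:=\frac1{\Gamma(\gamma)}\int_0^T e^{-s}\,\Re\check f(-s)\rd W(s)
\]
defines a bounded real-linear map $\cJ\colon L^2(\R;E_\C)\to L^p(\Omega;\Hs)$. Let $v(t)\in L^2(\R;E_\C)$ be the function $\xi\mapsto e^{it\xi}\,\widehat k(\xi)$. It is the Fourier transform of $k(t+\,\cdot\,)$, and therefore
\[
e^t\cJ v(t)=\frac1{\Gamma(\gamma)}\int_0^T e^{t-s}k(t-s)\rd W(s)=\widetilde Z_\gamma(t)\qquad\forall t\in[0,T].
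\]
Bounded linear maps and multiplication by $e^t$ preserve the classes $C^{n,0}$ and $C^{n,\tau}$ on $[0,T]$. For~\ref{it:a} and~\ref{it:b} it thus suffices to show that the curve $v$ belongs to the respective class.

\smallskip
\emph{Step 2: Differentiability.}
Lemma~\ref{lem:key} and the substitution $u=|\xi|t$ give
\[
|\xi|^n\|\widehat k(\xi)\|_E\lesssim\int_0^\infty u^ne^{-cu}\,|\xi|^{-1}g(u/|\xi|)\rd u .
\]
The function $\xi\mapsto|\xi|^{-1}g(u/|\xi|)$ has $L^2(\R)$-norm $(2/u)^{1/2}\|g\|_{L^2(0,\infty)}$. By Minkowski's integral inequality and~\eqref{eq:g},
\[
\biggl(\int_\R|\xi|^{2n}\|\widehat k(\xi)\|_E^2\rd\xi\biggr)^{1/2}
\lesssim\|g\|_{L^2(0,\infty)}\int_0^\infty u^{n-\frac12}e^{-cu}\rd u<\infty .
\]
So $(1+|\xi|^n)\,\widehat k(\xi)$ is square-integrable. Since $|e^{ih\xi}-1|\le|h\xi|$, dominated convergence shows that $v$ is $n$ times continuously differentiable, with
\[
[v^{(j)}(t)](\xi)=(i\xi)^je^{it\xi}\,\widehat k(\xi),\qquad 0\le j\le n .
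\]
This proves~\ref{it:a}.

\smallskip
\emph{Step 3: H\"older continuity.}
Condition~\eqref{eq:cond-tau} says that $\|k(t)\|_E\lesssim t^{n+\tau-\frac12}$ on $(0,T]$, and by exponential decay this holds for all $t>0$. Lemma~\ref{lem:key} then gives $\|\widehat k(\xi)\|_E\lesssim|\xi|^{-n-\tau-\frac12}$. Consequently,
\[
\bigl\|v^{(n)}(t+h)-v^{(n)}(t)\bigr\|_{L^2(\R;E_\C)}^2
\lesssim\int_\R\frac{|e^{ih\xi}-1|^2}{|\xi|^{1+2\tau}}\rd\xi
=|h|^{2\tau}\int_\R\frac{|e^{iu}-1|^2}{|u|^{1+2\tau}}\rd u .
\]
The last integral is finite because $0<\tau<1$, and~\ref{it:b} follows.

For~\ref{it:c}, write $Q^{1/2}=A^\beta R$ with $\beta:=\gamma-n-\tau-\frac12\ge0$ and $R\in E$. By~\eqref{eq:analytic}, we have $m(t)=\|A^\beta S(t)R\|_E\le C_\beta\,t^{-\beta}\|R\|_E$, which is~\eqref{eq:cond-tau}.
\end{proof}

\section{Necessity of the conditions}\label{sec:necessity}

Nothing is lost in the preceding argument. Once the stochastic convolution is defined as an $\Hs$-valued integral, conditions~\eqref{eq:cond-n} and~\eqref{eq:cond-tau} characterize its temporal regularity.

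\begin{proposition}\label{prop:converse}
Let Assumption~\textup{\ref{ass:A}} hold, let $\gamma\in(0,\infty)$, $n\in\N_0$ and $\tau\in(0,1)$, and suppose that $\int_0^Tt^{2\gamma-2}m(t)^2\rd t<\infty$. If $Z_\gamma\in C^{n,0}([0,T];L^2(\Omega;\Hs))$, then~\eqref{eq:cond-n} holds. If $Z_\gamma\in C^{n,\tau}([0,T];L^2(\Omega;\Hs))$, then~\eqref{eq:cond-tau} holds as well.
\end{proposition}

\begin{proof}
The function $\Phi(t):=e^tk(t)$ is smooth from $\R\setminus\{0\}$ to $E$ by Subsection~\ref{subsec:semigroups}. We write $\Phi^{(j)}$ for its derivatives on that set. By It\^o's isometry, the curve $\phi(t):=\Phi(t-\,\cdot\,)\in L^2(0,T;E)$ has the same regularity as $Z_\gamma$. An $L^2$-limit of difference quotients agrees almost everywhere with their pointwise limit, so
\[
\phi^{(j)}(t)=\Phi^{(j)}(t-\,\cdot\,),\qquad 0\le j\le n,\quad t\in[0,T].
\]
In particular, $\phi^{(j)}(0)=0$ for $j\le n$, and $\Phi^{(n)}\in L^2(0,T;E)$.

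For $n=0$, condition~\eqref{eq:cond-n} is assumed. For $n\ge1$, Taylor's formula reads
\[
\phi(T)=\frac1{(n-1)!}\int_0^T(T-u)^{n-1}\phi^{(n)}(u)\rd u .
\]
Evaluating both sides at $T-t$, where the integrand vanishes unless $T-u\le t$, we obtain
\[
t^{-n}\|\Phi(t)\|_E\le\frac1t\int_0^t\|\Phi^{(n)}(s)\|_E\rd s\qquad\text{for a.a.\ }t\in(0,T).
\]
By Hardy's inequality \cite[Theorem~327]{HLP}, the $L^2(0,T)$-norm of the right-hand side is at most $2\|\Phi^{(n)}\|_{L^2(0,T;E)}$. This gives~\eqref{eq:cond-n}.

If $\phi^{(n)}$ is $\tau$-H\"older continuous, then $\|\phi(t)\|_{L^2(0,T;E)}\lesssim t^{n+\tau}$, as all derivatives up to order $n$ vanish at zero. With~\eqref{eq:monotone} we conclude that
\[
t^{2\gamma-1}m(t)^2\lesssim\int_{t/2}^ts^{2\gamma-2}m(s)^2\rd s\le\|\phi(t)\|_{L^2(0,T;E)}^2\lesssim t^{2n+2\tau},
\]
which is~\eqref{eq:cond-tau}.
\end{proof}

The sufficient condition in Theorem~\ref{thm:main}\ref{it:c}, by contrast, can fail at the critical exponent.

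\begin{example}
Let $A$ be the negative Dirichlet Laplacian on $H=L^2(0,\pi)$, and take $Q=I$ and $\sigma=0$. Then $m(t)^2=\sum_{j\ge1}e^{-2j^2t}\lesssim t^{-1/2}$. If $\gamma-\frac34=n+\tau$ with $n\in\N_0$ and $\tau\in(0,1)$, then~\eqref{eq:cond-n} and~\eqref{eq:cond-tau} hold, and so $Z_\gamma\in C^{n,\tau}([0,T];L^p(\Omega;H))$. However, $A^{n+\tau+\frac12-\gamma}=A^{-1/4}$ is not Hilbert--Schmidt. For $\gamma=1$ one recovers the well-known exponent $\frac14$ of the stochastic heat equation.
\end{example}

\appendix

\section{Weak solutions}\label{app:weak}

In \cite[Subsection~3.1]{KW}, the operator $(\partial_t+A)^\gamma$ is realized as the inverse $\cB^\gamma$ of the bounded operator on $L^2(0,T;H)$ given by
\[
[\cB^{-\gamma}f](t):=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}S(t-s)f(s)\rd s .
\]
The test functions in \cite[Definition~3.9]{KW} are the elements of the domain of $(\cB^\gamma)^*$, that is, the functions $(\cB^{-\gamma})^*\varphi$ with $\varphi\in L^2(0,T;H)$. Accordingly, a \emph{weak solution} of~\eqref{eq:spde} is a predictable, mean-square continuous, $H$-valued process $Y$ such that
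\begin{equation}\label{eq:weak}
(Y,\varphi)_{L^2(0,T;H)}=\mathcal I\bigl[Q^{1/2}(\cB^{-\gamma})^*\varphi\bigr]\quad\bbP\text{-a.s.}\qquad\forall\varphi\in L^2(0,T;H).
\end{equation}
Here $\mathcal If:=\int_0^T(\rd W(s),f(s))_H$ is the It\^o isometry from $L^2(0,T;H)$ into $L^2(\Omega)$. The following fact is contained in \cite[Proposition~3.11]{KW}. For completeness we prove it, by the same interchange of integrals as is used there.

\begin{lemma}\label{lem:weak}
Under Assumption~\textup{\ref{ass:A}} and condition~\eqref{eq:cond-n}, the weak solutions of~\eqref{eq:spde} are precisely the mild solutions.
\end{lemma}

\begin{proof}
A mild solution $Z_\gamma$ is mean-square continuous by Theorem~\ref{thm:main}\ref{it:a}. Given $\varphi\in L^2(0,T;H)$, put $f_t(s):=\Gamma(\gamma)^{-1}e^{t-s}k(t-s)^*\varphi(t)$, where the adjoint is taken in $\LO(H)$. Then $(Z_\gamma(t),\varphi(t))_H=\mathcal If_t$ and $\|f_t\|_{L^2(0,T;H)}\lesssim\|\varphi(t)\|_H$. By Fubini's theorem, the Bochner integral $\int_0^Tf_t\rd t$ equals $Q^{1/2}(\cB^{-\gamma})^*\varphi$. Since the bounded operator $\mathcal I$ commutes with this integral, $Z_\gamma$ satisfies~\eqref{eq:weak}.

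If $Y$ is any weak solution, then $(Y-Z_\gamma,\varphi)_{L^2(0,T;H)}=0$ almost surely for each~$\varphi$. Take $\varphi=|J|^{-1}\mathbf 1_Jx$ with $x\in H$ and intervals $J\subseteq[0,T]$ shrinking to a point~$t$. Mean-square continuity gives $(Y(t)-Z_\gamma(t),x)_H=0$ almost surely. As $H$ is separable, $Y$ is a modification of $Z_\gamma$, and hence a mild solution.
\end{proof}

\end{document}
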